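\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Theorem \ref{T:GR}}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qtr}{\Q^{\mathrm{tr}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\JR}{JR}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Julia Robinson numbers by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Gillibert and Ranieri on the Julia Robinson Numbers of rings of totally real algebraic integers. It consists in comparing two estimates for the number of algebraic integers whose conjugates lie in an interval. The same argument realizes every real number $T\ge4$, which Okazaki has done by means of Rumely's Fekete--Szeg\H{o} theorem with splitting conditions.
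\end{abstract}

\maketitle

\section{Introduction}

Fix a subfield $K$ of the field $\qtr$ of totally real algebraic numbers, and write $R=\cO_K$ for its ring of integers. Given $s\in\R\cup\{+\infty\}$, let $R_s$ consist of the elements of $R$ whose conjugates all lie in the open interval $(0,s)$. The \emph{Julia Robinson Number} $\JR(R)$ is the infimum of those $s$ for which $R_s$ is infinite. When this infimum is a minimum, $R$ is said to have the \emph{Julia Robinson Property} (JRP).

J.~Robinson shows in \cite{JRobinson} that the JRP makes $\N$ definable in $R$, so that $R$ is undecidable. In her examples $\JR(R)$ is $4$ or $+\infty$. Vidaux and Videla, in \cite{VV}, obtain other values for certain rings not known to be integrally closed, and they raise the following problem.
\bigskip

\noindent\textbf{Question}: Which real numbers are of the form $\JR(\cO_K)$ with $K\subseteq\qtr$?
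\bigskip

Gillibert and Ranieri find in \cite{GR} the first values strictly between $4$ and $+\infty$. They describe all the integers of a tower of fields $\Q(\cos(\theta/r^k))$, and then control their conjugates through trace and trigonometric estimates. Pazuki, Technau and Widmer, in \cite{PTW}, solve the analogous problem for the house, with fields that need not be totally real.

Okazaki answers the Question completely in \cite{Okazaki}: each real $T\ge4$ occurs, both with and without the JRP, and $K$ can be taken Galois over $\Q$. His deduction is brief, but it rests on the density theorem for completely split primes and, above all, on Rumely's Fekete--Szeg\H{o} theorem with splitting conditions \cite[Example 2.7]{Rumely}. The latter says that $4\prod_{p\in S}p^{1/(p-1)}$ is the critical length for an interval to contain infinitely many full sets of conjugate algebraic integers that are totally $p$-adic for every $p$ in a finite set $S$.

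In this paper we give a direct proof of the main result of Gillibert and Ranieri \cite[Theorem 8.8]{GR}.

\begin{mainthm}
For every odd square-free integer $t\ge1$, each of the two numbers
\[
\ceil{2\sqrt{2t}}+2\sqrt{2t}\qquad\text{and}\qquad 8t
\]
equals $\JR(\cO_K)$ for infinitely many fields $K\subseteq\qtr$. These fields can be chosen so that $\cO_K$ has the JRP.
\end{mainthm}

The idea is as follows. Let $F$ be a totally real field of degree $d$, and let $1\le a<c$. For suitable large $n$, about $c^{dn^2/2}$ algebraic integers of degree $n$ over $F$ have all their conjugates in $(0,4c)$, whereas at most about $a^{dn^2/2}$ have them in $(0,4a)$ (see Section~\ref{S:count}). A single extension of degree $n$ contains only exponentially many integers of the first kind. So these generate too many fields for each of them to contain a new integer of the second kind (see Lemma~\ref{L:step}). Iterating, we obtain a tower with any prescribed Julia Robinson Number $T\geq 4$ (see Theorem~\ref{T:all}), and Theorem~\ref{T:GR} is a special case.

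The only tools are Chebyshev polynomials, Newton's identities, Eisenstein's criterion, and the fact that $\cO_F$ is a lattice. No ring of integers or discriminant is computed, no splitting condition is imposed, and neither capacity theory nor analytic number theory is used. On the other hand, our fields are not given by a closed formula as in \cite{GR}, and we do not claim that they are Galois as in \cite{Okazaki}.

Several ingredients are borrowed. The statement of Lemma~\ref{L:step} is that of \cite[Lemma 3.1]{Okazaki} without the Galois conditions, and we pass from it to a tower as Okazaki does (see also \cite[Section 2]{PTW}). Counting through power sums, as in Lemma~\ref{L:upper}, is the method of Lipnowski and Tsimerman \cite{LT} for Weil polynomials. The polynomials in Lemma~\ref{L:lower} come from R.~M.~Robinson's construction \cite{RRobinson} (see also Ennola \cite{Ennola}); we carry it out over $F$ and count the choices, much as DiPippo and Howe \cite{DH} do for Weil polynomials. Our contribution is the observation that these two counts imply Lemma~\ref{L:step}.

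\section{Notations}

The letter $F$ always stands for a totally real number field, and $d$ for its degree. Through its $d$ embeddings $\sigma\colon F\to\R$ we view $F$ as a subring of the $\R$-algebra $\R^d$, in which $\cO_F$ is a lattice of rank $d$. A \emph{cube} is a product of $d$ intervals of equal length.

For a real number $c\ge1$, we write $E_c$ for the set of algebraic integers whose conjugates over $\Q$ all lie in $(0,4c)$, and we put
\[
E_c(F,n)=\{x\in E_c\mid [F(x):F]=n\}\,.
\]
Observe that $F(x)$ is totally real for every $x\in E_c$.

\section{Some preliminaries}

We recall two standard facts.

\begin{lemma}\label{L:cube}
A cube of side $\ell$ contains at most $(\ell+1)^d$ points of $\cO_F$.
\end{lemma}

\begin{proof}
A non-zero element of $\cO_F$ has a non-zero integer as its norm, so one of its coordinates has absolute value at least $1$. Hence the open cubes of side $1$ centered at the points in question are disjoint. They lie in a cube of side $\ell+1$, and we compare volumes.
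\end{proof}

Given $c\ge1$, the monic Chebyshev polynomials of $[0,4c]$ are $P_0=1$ and
\begin{equation}\label{E:cheb}
P_k=X^k+\sum_{j=1}^{k}\frac{2k}{j}\binom{2k-j-1}{j-1}(-c)^jX^{k-j}\qquad(k\ge1)\,.
\end{equation}

\begin{lemma}\label{L:cheb}
We have $|P_k|\le2c^k$ on $[0,4c]$. For $k\ge1$, there are $k+1$ points of $[0,4c]$ at which $P_k$ takes alternately the values $2c^k$ and $-2c^k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, the classical expansion of $2\cos(2k\varphi)$ in powers of $2\cos\varphi$, multiplied by $c^k$, reads $P_k(4c\cos^2\varphi)=2c^k\cos(2k\varphi)$. Now let $\varphi$ run over $[0,\pi/2]$.
\end{proof}

\section{Some counting}\label{S:count}

In this section we bound $\#E_c(F,n)$ from above and from below. It will be essential that the upper bound depends on $F$ only through its degree.

\begin{lemma}\label{L:upper}
Let $c\ge1$ and $n\ge1$. Then $\#E_c(F,n)\le(10cn)^{dn}\,c^{dn^2/2}$.
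\end{lemma}

\begin{proof}
For $x\in E_c(F,n)$, put $p_k=\Tr_{F(x)/F}(x^k)\in\cO_F$, so that $p_0=n$. By Newton's identities, $p_1,\dots,p_n$ determine the minimal polynomial of $x$ over $F$, and so they leave at most $n$ possibilities for $x$.

Let $1\le k\le n$ and write $P_k=X^k+\sum_{j<k}\lambda_jX^j$. Let $\sigma$ be an embedding of $F$, and let $\tau$ run over its $n$ extensions to $F(x)$. By Lemma~\ref{L:cheb},
\[
\Bigl|\sigma(p_k)+\sum_{j<k}\lambda_j\sigma(p_j)\Bigr|=\Bigl|\sum_\tau P_k(\tau(x))\Bigr|\le2nc^k\,.
\]
Thus, once $p_1,\dots,p_{k-1}$ are fixed, $p_k$ lies in a fixed cube of side $4nc^k$. By Lemma~\ref{L:cube} it can take at most $(5nc^k)^d$ values. Therefore
\[
\#E_c(F,n)\le n\prod_{k=1}^n(5nc^k)^d=n(5n)^{dn}c^{dn(n+1)/2}\le(10cn)^{dn}c^{dn^2/2}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:lower}
Let $1<b<c$. Then $\#E_c(F,n)\ge b^{dn^2/2}$ for infinitely many $n$.
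\end{lemma}

\begin{proof}
Decreasing $c$ slightly, we may assume that it is rational, with denominator $q$. Fix a prime ideal $\mathfrak p$ of $\cO_F$ containing $2$, and an element $\varpi\in\mathfrak p\setminus\mathfrak p^2$.

As $4\cO_F$ is a lattice, there is $\rho>0$ such that every open cube of side $\rho$ meets it. As $b<c$, there is an integer $r\ge1$ such that, for all $j>r$, the cube
\[
C_j=[-c^j/j^2,\,c^j/j^2]^d
\]
has side at least $\rho\ceil{b^j}$. Subdividing, we see that for $j>r$ this cube contains at least $b^{dj}$ points of any translate of $4\cO_F$ in $\R^d$.

Let $n\ge r(r+1)$ be any multiple of $2q^rr!$. Consider the monic polynomials
\[
f=P_n+\sum_{j=r+1}^nu_jP_{n-j}\,,\qquad u_j\in C_j\,,
\]
whose coefficients lie in $\R^d$. We count those for which
\begin{equation}\label{E:eis}
f\in X^n+\varpi+4\cO_F[X]\,.
\end{equation}
For $1\le j\le r$, the coefficient of $X^{n-j}$ in $f$ is the same as in $P_n$, and it lies in $4\Z$ by \eqref{E:cheb} and the choice of $n$. For $j>r$, this coefficient is $u_j$ plus a vector depending only on $u_{r+1},\dots,u_{j-1}$, so \eqref{E:eis} asks that $u_j$ lie in a certain translate of $4\cO_F$. Choosing $u_{r+1},\dots,u_n$ in turn, we obtain at least
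\[
\prod_{j=r+1}^nb^{dj}=b^{d(n^2+n-r(r+1))/2}\ge b^{dn^2/2}
\]
distinct polynomials $f$ satisfying \eqref{E:eis}. They are irreducible over $F$, by Eisenstein's criterion at $\mathfrak p$.

It remains to see that their roots belong to $E_c$. For each embedding $\sigma$ of $F$, Lemma~\ref{L:cheb} gives
\[
|\sigma(f)-P_n|\le\sum_{j=r+1}^n\frac{c^j}{j^2}\cdot2c^{n-j}\le2c^n\sum_{j\ge2}\frac1{j^2}<2c^n\qquad\text{on }[0,4c]\,.
\]
Hence $\sigma(f)$ is non-zero with alternating signs at the $n+1$ points given by that lemma, and so all its $n$ roots lie in $(0,4c)$. Since every conjugate of a root of $f$ is a root of some $\sigma(f)$, we are done.
\end{proof}

\section{Prescription of the Julia Robinson Number}

Comparing the two estimates, we can add to $F$ an element of $E_c$ without adding any element of $E_a$.

\begin{lemma}\label{L:step}
Let $1\le a<c$. Then there is $x\in E_c\setminus F$ such that $F(x)\cap E_a\subseteq F$.
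\end{lemma}

\begin{proof}
Assume the contrary, and let $n\ge2$. For each $x\in E_c(F,n)$, the field $F(x)$ then contains some $y\in E_a(F,m)$, where $m\ge2$ divides $n$, and we have $x\in E_c(F(y),n/m)$. We apply Lemma~\ref{L:upper} twice: over $F$ to count the $y$, and over $F(y)$, which has degree $dm$, to count the $x$ attached to a given $y$. This yields
\[
\#E_c(F,n)\le(10cn)^{2dn}\sum_{m\mid n,\ m\ge2}\bigl(a^{m^2}c^{n^2/m}\bigr)^{d/2}\,.
\]
The quantity $a^{m^2}c^{n^2/m}$ equals $a^{n^2}c^n$ if $m=n$. Otherwise $2\le m\le n/2$, and it is at most $c^{n^2/4}c^{n^2/2}=c^{3n^2/4}$. Setting $h=\max(a,c^{3/4})$, we get
\[
\#E_c(F,n)\le h^{dn^2/2}\,e^{O(n\log n)}\qquad\text{as }n\to\infty\,.
\]
But $1<h<c$, so this contradicts Lemma~\ref{L:lower} applied with $h<b<c$.
\end{proof}

\begin{theorem}\label{T:all}
Let $T$ be a real number.
\begin{enumerate}
\item If $T>4$, then infinitely many fields $K\subseteq\qtr$ are such that $\JR(\cO_K)=T$ and $\cO_K$ has the JRP.
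\item If $T\ge4$, then infinitely many fields $K\subseteq\qtr$ are such that $\JR(\cO_K)=T$ and $\cO_K$ does not have the JRP.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose real numbers $1\le a_j<c_j$, for $j\ge1$, with $a_j\to T/4$ and $c_j\to T/4$. In case (1) take all $c_j$ equal to $T/4$, and in case (2) take all $a_j$ equal to $T/4$.

Let $p$ be an odd prime. Put $x_0=2+2\cos(2\pi/p)\in E_1$ and $F_0=\Q(x_0)$. Lemma~\ref{L:step} gives successively totally real number fields $F_j=F_{j-1}(x_j)$ with
\[
x_j\in E_{c_j}\setminus F_{j-1}\qquad\text{and}\qquad F_j\cap E_{a_j}\subseteq F_{j-1}\,.
\]
Let $K=\bigcup_jF_j$ and $R=\cO_K$. For every real $s>0$ we have:
\begin{enumerate}
\item[(i)] If $s\ge4c_j$ for all large $j$, then $R_s$ is infinite. Indeed, it contains $x_j$ for all large $j$, and the $x_j$ are distinct.
\item[(ii)] If $s\le4a_j$ for all $j>i$, then $R_s\subseteq F_i$, because $R_s\cap F_j\subseteq F_{j-1}$ for all $j>i$. In particular $R_s$ is finite, by Lemma~\ref{L:cube}.
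\end{enumerate}
Now (i) applies to every $s>T$ and (ii) applies to every $s<T$, so $\JR(R)=T$. The value $s=T$ falls under (i) in case (1), and under (ii) in case (2).

Finally, (ii) with $s=4$ and $i=0$ gives $x_0\in R_4\subseteq F_0$. Thus $R_4$ generates $F_0$, whose degree is $(p-1)/2$, and so different primes $p$ lead to different fields $K$.
\end{proof}

\section{The numbers of Gillibert and Ranieri}

\begin{theorem}\label{T:GR}
For every odd square-free integer $t\ge1$, each of the two numbers
\[
\ceil{2\sqrt{2t}}+2\sqrt{2t}\qquad\text{and}\qquad 8t
\]
equals $\JR(\cO_K)$ for infinitely many fields $K\subseteq\qtr$. These fields can be chosen so that $\cO_K$ has the JRP.
\end{theorem}

\begin{proof}
Both numbers are at least $3+2\sqrt2>4$, so Theorem~\ref{T:all}(1) applies.
\end{proof}

\end{document}
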